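# Short Proofs for Characterizing and Recognizing Label-Connected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multigraph is label-connected if its edges, viewed as telephone calls, can be ordered so that every vertex learns every other vertex's secret. Klasing, Mertzios, Molter, Morawietz, and Spirakis recently gave a randomized fixed-parameter algorithm for recognizing these graphs. Its parameter is the excess $\delta=m-(2n-4)$, or more generally the length $k$ of a witness cycle. Their result rests on a classical characterization, for which they give a long self-contained proof. We give short proofs of both theorems from the min–max formula for packing two forests. In the characterization, a pigeonhole argument about two rumors selects the witness cycle. In the algorithm, a counting argument reduces the search for that cycle to four separate shortest-path problems. The running time also improves from $2^{O(k)}m^3$ to $O(n^2m)+2^{O(k)}nm$.

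## 1 Introduction

Information in a network often travels by pairwise exchanges, and how far it gets depends on their timing. In the gossiping model, each of $n$ participants starts with one secret, and a call leaves both parties with everything that either of them knew. For $n\ge4$, informing everyone takes $2n-4$ calls if the callers may be chosen freely [BS72, HMS72].

Suppose instead that the permitted calls are the edges of a multigraph, each available once. In the language of temporal graphs, we seek one time label per edge such that every vertex reaches every other along a path with strictly increasing labels. A multigraph with such a labeling is *label-connected*.

> **Gossiping**
> *Input:* A multigraph $G$ with $n$ vertices and $m$ edges.
> *Question:* Is $G$ label-connected?

The problem is NP-complete [GCV91]. Its yes-instances are nevertheless described by two simple certificates: a pair of spanning trees, called a *$T$-witness*, and a cycle with two spanning forests, called an *$M$-witness* [B+88, BL92, Kru96]. Klasing et al. [K+26] reprove this characterization and build their recognition algorithms on it. We simplify both the characterization and their algorithm for the excess.

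### 1.1 Our Contribution

Our only graph-theoretic tool is the classical theorem on packing two forests (Theorem 2.1). The algorithm additionally uses linear algebra and the Schwartz–Zippel lemma. We assume no result about gossiping, not even the $2n-4$ bound.

**The Characterization (Section 4).** We prove that a multigraph on at least two vertices is label-connected exactly when it has one of the two witnesses. This is Theorem 4.1 of [K+26], where the necessity direction passes through 26 lemmas and corollaries. Our proof has five lemmas, and the savings have three sources.

- One lemma about two rumors, followed by the pigeonhole principle, replaces the confinement, antichain, closed-set, and rerouting arguments.
- One extremal choice replaces the successive normalizations of the call order.
- An edge count replaces both spanning-tree exchange arguments.

**The Excess (Section 5).** In a graph without a $T$-witness, we find an $M$-witness with cycle length at most $k$ in $O(n^2m)+2^{O(k)}nm$ time, with one-sided error at most $1/n$. This implies Theorem 7.3 of [K+26] and solves Gossiping in $O(n^3)+2^{O(\delta)}n^2$ time. The earlier proof builds a dual matroid for each of up to $m^2$ root sets. It then searches each one for an independent cycle through four prescribed vertices. We use one matrix and search only for shortest walks, so we track neither roots nor visited vertices.

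We do not revisit the exact, treewidth, or hardness results of [K+26].

**Organization.** Section 2 fixes notation, and Section 3 outlines the arguments. Sections 4 and 5 prove the two theorems. Section 6 closes with an open question.

### 1.2 Related Work

The closest work is [K+26], and our description of [B+88, BL92, Kru96] relies on its account. Contracting sets that carry two edge-disjoint spanning trees, and lifting a witness from the quotient, is the approach of Burosch and Laborde [BL92]. Exchanging calls to shrink a tree component goes back to Bumby [Bum81] and to Kleitman and Shearer [KS80]. Lemma 4.3 is a form of Krumme's four-interval structure [Kru96], which we obtain by counting.

From Appendix A of [K+26] we keep the use of the original causal order on the quotient, and the idea of taking a block's two trees from before and after a chosen call. The notion of a good edge and the statement of Lemma 4.5 are also theirs. Lemma 4.4 collects the parts of their canonical form that we need. We prove all of these statements here. For other recent structural work, see [CCS26], and see [Mor26] for one-way calls.

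Representing a matroid union by random scaling is standard [NSV94, Mar09]. Our matrix, and the random compression of its kernel, appear in [K+26]. Lemma 5.3 is the exterior-algebra method behind representative families [Lov77, Mar09, FLPS16]. That method has been applied to matroid-independent paths [AJKS20] and to paths whose removal leaves one spanning tree [KNO22].

## 2 Preliminaries

**Graphs.** All graphs are finite multigraphs. Loops affect neither communication nor witnesses, so we delete them. For an edge set $A$ of $G=(V,E)$, let $G[A]=(V,A)$. For a vertex set $U$, let $G[U]$ be the induced subgraph. We say that $A$ *connects* $U$ if the edges of $A$ inside $U$ form a connected graph on $U$.

A path may consist of one vertex. It is *nonseparating* in a graph $H$ if deleting its edges from $H$ gives a connected graph. A spanning forest is *rooted at* a set $R$ if each component contains exactly one vertex of $R$. These forests correspond to the spanning trees of $G/R$, the graph obtained by identifying the vertices of $R$.

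**Temporal Connectivity.** Breaking ties between labels destroys no strictly increasing path. We therefore work with *schedules*, which are total orders of $E$. A *route* is a path whose edges increase in the schedule. A schedule is *complete* if there is a route from every vertex to every vertex. Thus $G$ is label-connected if and only if it has a complete schedule.

**Spanning Witnesses.** A *$T$-witness* is a pair of spanning trees with at most one common edge, and a graph that has one is a *$T$-graph*. An *$M$-witness* is a triple $(C,F_1,F_2)$ of pairwise edge-disjoint subgraphs such that:

- $C$ is a cycle of length at least four;
- each $F_i$ is a spanning forest with exactly four components, all of which meet $C$.

An *$M$-graph* has an $M$-witness but no $T$-witness. An $M$-witness has $2n-8+|E(C)|$ edges. Hence it requires $m\ge2n-4$, and its cycle has length at most $\delta+4$.

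**Packing Two Forests.** Let $\nu(G)$ be the maximum total number of edges in two edge-disjoint forests of $G$. For a partition $\mathcal B$ of $V$ into nonempty sets, let $d(\mathcal B)$ count the edges between different parts.

**Theorem 2.1** ([Tut61, NW61, Edm65]; see [Sch03, Chapter 51]). *Every multigraph satisfies*
$$\nu(G)=\min_{\mathcal B}\bigl(d(\mathcal B)+2(n-|\mathcal B|)\bigr).$$
*Two optimal forests and a minimizing partition can be computed in $O(n^2m)$ time.*

The time bound is that of the basic matroid partition algorithm, which makes $O(n)$ searches in an exchange graph of size $O(nm)$.

For $n\ge2$, the graph $G$ is a $T$-graph if and only if $\nu(G)\ge2n-3$. Indeed, if two edge-disjoint forests have that many edges, then one is a spanning tree. At most one of its edges is needed to complete the other. The converse is immediate.

**Computational Model.** As in [K+26], arithmetic and uniform sampling in a prime field of order $O(n^2)$ take constant time.

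## 3 Technical Overview of the Proofs

Suppose that $G$ is not a $T$-graph. Theorem 2.1 divides it into $r$ blocks, each with two edge-disjoint spanning trees, and leaves at most $2r-4$ edges between blocks. An $M$-witness needs all of these edges. As a result, its cycle visits exactly four blocks and crosses each along a path that the two trees of the block can avoid. Both theorems reduce to finding four such paths.

For the characterization, we cut a complete schedule into early and late calls at a well-chosen edge $e$. The two blocks at $e$ form one side of the cycle. The opposite side comes from a tree of blocks joined by early calls. We run these calls backward and spread two rumors, one for each end of $e$. Every block selects an edge through which it learns something. A tree has fewer edges than vertices, so some edge is selected twice, and this edge completes the cycle.

For the algorithm, we give each edge a random vector of dimension $k$. Linear independence along a path certifies that the two trees of its block can avoid it. A shortest independent walk is automatically a path, and paths in different blocks cannot interfere.

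## 4 The Characterization and the Structure of Witnesses

**Theorem 4.1** ([B+88, BL92, Kru96]). *A multigraph is label-connected if and only if it has at most one vertex, is a $T$-graph, or is an $M$-graph.*

We first describe all $M$-witnesses in terms of blocks, which gives sufficiency. For necessity, we split a complete schedule, prove the lemma about two rumors, and apply it twice.

### 4.1 Blocks and Squares

Let $G$ have $n\ge2$ vertices and no $T$-witness, so that $\nu(G)\le2n-4$. Fix a minimizing partition in Theorem 2.1 and call its $r$ parts *blocks*. An edge is *internal* if it lies inside a block and *external* otherwise. The *quotient* $Q$ has the blocks as vertices and the external edges as edges. For $A\subseteq E$, let $Q[A]$ be the spanning subgraph of $Q$ formed by the external edges of $A$.

**Lemma 4.2.**

1. *We have $|E(Q)|\le2r-4$, and any $s\ge1$ blocks span at most $2s-2$ edges of $Q$.*
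2. *If $S\subseteq E$ and $\nu(G-S)=\nu(G)$, then all edges of $S$ are internal, and every block has two edge-disjoint spanning trees avoiding $S$. In particular, this holds for $S=\varnothing$.*

*Proof.* We have $|E(Q)|+2(n-r)=\nu(G)\le2n-4$. Merging $s$ blocks that span more than $2s-2$ edges would give a better partition. This proves (1).

For (2), take two edge-disjoint forests of $G-S$ with $|E(Q)|+2(n-r)$ edges in total. Each forest has at most $n-r$ internal edges. So together they use every external edge, and each contains a spanning tree of every block. ∎

A path inside a block is *spare* if the block has two edge-disjoint spanning trees avoiding its edges. A *square* is a cycle $D$ of length four in $Q$. In each of its blocks, the endpoints of the two incident edges of $D$ are the *ports* of that block; they may coincide. The square is *feasible* if $Q/V(D)$ has two edge-disjoint spanning trees.

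**Lemma 4.3.** *A cycle $C$ extends to an $M$-witness if and only if it consists of a feasible square and, in each of its four blocks, a spare path between the ports. In every such witness, each component of either forest contains exactly one of these four blocks.*

*Proof.* Suppose that $C$ has this form, with square $D$. The two trees of $Q/V(D)$ are spanning forests of $Q$ rooted at $V(D)$, and they avoid $E(D)$. In every block, take two edge-disjoint spanning trees avoiding $C$ and add one to each forest. The result is an $M$-witness.

Conversely, let $(C,F_1,F_2)$ be an $M$-witness. Suppose that $C$ meets $b$ blocks and has $c$ external edges, and let $\mu=\min\{4,b\}$. Each $Q[F_i]$ has at most four components, and each of them contains a block met by $C$. So $Q[F_i]$ has at most $\mu$ components and at least $r-\mu$ edges. Therefore
$$c+2(r-\mu)\le|E(Q)|\le2r-4,$$
that is, $c\le2\mu-4$. In particular $b\ge2$, and hence $c\ge b$. Now $\mu\le b\le c\le2\mu-4$ forces $\mu=b=c=4$. Thus $C$ consists of a square $D$ and one path in each of its blocks.

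The displayed inequalities are tight, so each $Q[F_i]$ has exactly $r-4$ edges. It is therefore a forest rooted at $V(D)$, and $D$ is feasible. The other $n-r$ edges of $F_i$ are internal, so they form a spanning tree in every block. This shows that the four paths are spare, and it proves the last assertion. ∎

### 4.2 From Witnesses to Schedules

To *gather* along a rooted forest, call its edges in order of decreasing depth. To *broadcast*, use the reverse order.

*Proof of sufficiency in Theorem 4.1.* The case $n\le1$ is trivial. Given two edge-disjoint spanning trees, gather along one and broadcast along the other from a common root. Given two spanning trees that share only $uv$, remove $uv$ and root both forests at $\{u,v\}$. Then gather along the first, call $uv$, and broadcast along the second.

In an $M$-graph, apply Lemma 4.3 and let $b_1,\dots,b_4$ be the edges of the square in cyclic order. Gather along $F_1$ at the ends of $b_1$ and $b_3$, and call these two edges. Next call the four spare paths, each starting from its port on $b_1$ or $b_3$. Each of $b_2$ and $b_4$ now has two ends that together know everything. Call both edges, and broadcast from their ends along $F_2$.

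In all cases, unused edges are called last. ∎

### 4.3 Splitting a Complete Schedule

Keep the setting of Section 4.1 and fix a complete schedule. A *chain* is a sequence of edges, increasing in the schedule, in which consecutive edges share a vertex. Every route is a chain. Write $a\prec b$ if $a\ne b$ and some chain leads from $a$ to $b$. This is a partial order, and *minimal* and *maximal* edges refer to it. If the internal edges of a chain are omitted, then consecutive remaining edges share a block.

An *ideal* is a set $I\subseteq E(Q)$ containing all external predecessors of its members. Let $a$ be maximal among the edges of one component of $Q[I]$, and let $f$ be minimal in $E(Q)\setminus I$. On any chain from $a$ to another external edge $b$, the first external edge after $a$ shares a block with $a$. It therefore lies outside $I$. Hence $b\notin I$, so $a$ is maximal in all of $I$. If $b=f$, then that first edge is $f$ itself, by minimality. We obtain:
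$$\text{either $a\prec f$ and $a,f$ share a block, or $I-a+f$ is an ideal.}\tag{S}$$

**Lemma 4.4.** *There is an external edge $e$, joining blocks $B_0$ and $B_1$, such that the sets $L=\{f\in E:e\prec f\}$ of* late *edges and $K=E\setminus L$ of* early *edges have the following properties.*

1. *Every vertex is incident with a late edge, and $Q[L+e]$ is a tree.*
2. *$Q[K]$ has exactly two tree components, $X$ containing $e$ and $Y$. All its other components are unicyclic, and $|E(Q)|=2r-4$.*
3. *$L$ connects every block, and $K$ connects each of $B_0$ and $B_1$.*

*Proof.* Consider triples $(I,X,Y)$ in which $I$ is an ideal and $Q[I]$ has exactly two tree components, $X$ and $Y$. Each such ideal has $|I|\ge r-2$. To see that a triple exists, insert the external edges in schedule order. The number of tree components starts at $r\ge2$, drops by at most one per step, and ends at most at one because $Q$ is connected.

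Choose a triple that minimizes $|V(X)|+|V(Y)|$, then minimizes $|V(X)|$, and then maximizes $|I|$.

*Both trees have an edge.* Suppose that one is a single block. On a route starting in that block, the first external edge lies outside $I$, and hence so do all later ones. Thus $Q-I$ is connected, which gives $|E(Q)|\ge(r-2)+(r-1)$. This contradicts Lemma 4.2.

*Every minimal edge $f$ of $E(Q)\setminus I$ joins $X$ and $Y$.* If $f$ meets neither tree, then $(I+f,X,Y)$ is a better triple. Suppose that $f$ meets exactly one, and let $a$ be a maximal edge of the other. By (S), $I-a+f$ is an ideal. The tree met by $f$ now lies in a component with a cycle. So the only tree components are the two pieces of the tree that lost $a$. Their total size is smaller, a contradiction.

*Every maximal edge $a$ of $X$ precedes every such $f$.* Otherwise $I-a+f$ is an ideal by (S). Its tree components are the piece of $X-a$ missed by $f$, and the other piece joined to $Y$. Taking the former as the new $X$ preserves the total size and decreases $|V(X)|$, again a contradiction.

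Let $e$ be a maximal edge of $X$. By the last step, the late external edges are exactly those outside $I$, so $Q[K]=Q[I]$. Every vertex is the end of a route starting in a different component of $Q[I]$. This route contains a late external edge, and all its subsequent edges are late. Thus every vertex is incident with a late edge, and $G[L+e]$ is connected.

It follows that $|E(Q)\setminus I|\ge r-2$. Since $|I|\ge r-2$ and $|E(Q)|\le2r-4$, all three bounds are tight. This proves (1) and (2). Moreover, a path of $G[L+e]$ between two vertices of one block stays in that block, because its external edges would otherwise form a closed trail in a tree. So $L$ connects every block.

*The edge $e$ is the only maximal edge of $X$.* The forest $Q[L]$ has two components, containing $B_0$ and $B_1$. Each has an edge, namely the last external edge of a route from a block of $Y$ to $B_i$. Choose a minimal edge $f_i$ in each component. Chains between late external edges stay in one component of $Q[L]$, so $f_i$ is minimal in $E(Q)\setminus I$. Hence $f_0$ and $f_1$ each meet exactly one block of $X$, and these two blocks differ. Every maximal edge of $X$ precedes $f_0$ and $f_1$, so by (S) it joins these two blocks. As $X$ is a tree, there is only one such edge.

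Finally, let $z\in B_i$ and take a route from $z$ to $B_{1-i}$. Its external edges cannot all be late. So its first external edge $a$ is early, as are the edges before $a$. The edge $a$ lies in $X$, so a chain leads from $a$ to $e$, and all edges of this chain are early. Hence all of $B_i$ lies in one component of $G[K]$. Since $X$ is a tree, the closed-trail argument shows that $K$ connects $B_i$. ∎

### 4.4 Spreading Two Rumors

The next two lemmas hold in arbitrary graphs. The first is the path-selection lemma of [K+26], which we prove by removing a leaf.

**Lemma 4.5.** *Let $T$ be a tree in a graph $H$, let $v\in V(T)$, and let $A\subseteq E(H)\setminus E(T)$. If $Z\subseteq V(T)$ meets every component of $H[A]$, then for some $z\in Z$ the $v$–$z$ path of $T$ is nonseparating in $H$.*

*Proof.* We use induction on $|V(T)|$. If $T$ consists of $v$ alone, then $H[A]$ is connected and $z=v$ works. Otherwise, let $y\ne v$ be a leaf of $T$, with edge $xy$. If $Z-y$ meets every component of $H[A+xy]$, apply induction to $T-y$, $A+xy$, and $Z-y$.

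If not, then $y$ is the only vertex of $Z$ in its component of $H[A+xy]$. The component of $x$ in $H[A]$ meets $Z$, so it contains $y$. Apply induction to $T-y$, $A$, and $Z-y+x$. If the selected vertex is not $x$, we are done. If it is $x$, then $y$ works, because $A$ still joins $x$ and $y$ after $xy$ is deleted. ∎

**Lemma 4.6.** *Let two rumors spread while the edges of a graph $H$ are called in some order. Let $U\subseteq V(H)$ be a nonempty set whose vertices all know both rumors at the end. Suppose that initially at most one vertex of $U$ knows anything, and that it knows only one rumor.*

*Then some edge $h$ has exactly one end $p$ in $U$, teaches $p$ something new, and satisfies one of the following.*

- *(a) The vertex $p$ knew nothing before the call $h$.*
- *(b) Some $v\in U$ knew a rumor initially, $p$ knew this rumor before the call $h$, and $H[U]$ has a nonseparating $v$–$p$ path.*

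*Proof.* Assume that (a) cannot be achieved. Then every initially uninformed vertex of $U$ gets its first news from inside $U$. So some $v\in U$ initially knows a rumor $\alpha$. By induction over the calls, every informed vertex of $U$ knows $\alpha$. Let $\beta$ be the other rumor.

Consider the vertices of $U$ that at some moment know $\alpha$ alone. Each of them except $v$ was first informed by a vertex of $U$ that knew $\alpha$ alone. These calls form a tree $T$ on those vertices. Let $Z$ consist of the vertices of $U$ that learn $\beta$ from outside $U$. By our assumption, $Z\subseteq V(T)$.

Let $A$ consist of the calls inside $U$ in which someone learns $\beta$. No call of $T$ carries $\beta$, so $A$ avoids $T$. Tracing $\beta$ backward shows that every component of $(U,A)$ meets $Z$. Lemma 4.5, applied in $H[U]$, gives a nonseparating path from $v$ to some $p\in Z$. The call in which $p$ learns $\beta$ satisfies (b). ∎

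### 4.5 Completing the Characterization

*Proof of necessity in Theorem 4.1.* Let $G$ have at least two vertices, a complete schedule, and no $T$-witness. Apply Lemma 4.4, and write $e=x_0x_1$ with $x_i\in B_i$. By Lemma 4.3, it suffices to find a feasible square with four spare paths.

**Step 1: Spare paths in $B_0$ and $B_1$.** An *$i$-link* is a late edge $f=pw$ with $p\in B_i$ and $w\notin B_i$. We call $w$ its *outer end*. Since $Q[L+e]$ is a tree, each block of $Y$ meets at most one link of either kind. For the same reason, $f$ is a bridge of $G[L+e]$ separating $w$ from $e$. Every chain from $e$ to a late edge at $w$ therefore contains $f$. Hence $f$ is the first late call of $w$, and every chain from $e$ to $f$ arrives through $p$.

Call the link *good* if the graph of late edges inside $B_i$ has a nonseparating $x_i$–$p$ path. Such a path is spare: the remaining late edges give one spanning tree of $B_i$, and the early edges give another. Let $N_i$ be the set of outer ends of good $i$-links.

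We claim that every vertex $u$ in a block of $Y$ has an early route to $N_i$, for both values of $i$. Call only the late edges, in their given order, and spread two rumors:

- $\alpha$ starts at $x_0$ and $x_1$;
- $\beta$ starts at all vertices reached from $u$ by early routes. These vertices lie in blocks of $Y$.

The rumor $\alpha$ travels along every chain from $e$. So it reaches all vertices, and it reaches the end in $B_i$ of each $i$-link before that link is called. The rumor $\beta$ also reaches all vertices, because every route consists of early edges followed by late edges.

Apply Lemma 4.6 with $H=G[L]$ and $U=B_i$. The resulting edge is an $i$-link, so (a) is impossible. By (b), the link is good and brings $\beta$ into $B_i$. Its outer end has no previous late call, so it knew $\beta$ initially. This proves the claim.

**Step 2: The opposite side of the square.** Let $H$ consist of the vertices in blocks of $Y$ and the early edges among them. Call these edges in reverse order, with rumor $i$ starting at $N_i\cap V(H)$ for $i\in\{0,1\}$. By Step 1, every vertex of $H$ learns both rumors. Each block of $Y$ meets at most one link, so Lemma 4.6 applies to it and selects an incident edge of $Y$.

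The tree $Y$ has fewer edges than blocks, so two blocks select the same edge $g$. Both ends of $g$ learn something from this call. Before the call they therefore knew one rumor each, and these rumors were different. Thus (b) holds in both blocks.

Name the blocks $U_0$ and $U_1$ so that $U_i$ contains the outer end $w_i$ of a good $i$-link $f_i$. By (b), the graph of early edges inside $U_i$ has a nonseparating path from $w_i$ to the end of $g$. This path is spare, since $L$ connects $U_i$. Hence $e,f_0,g,f_1$ form a square $D$ with a spare path between the ports of each block.

**Step 3: The square is feasible.** Let $Z$ be a set of blocks containing $V(D)$. It meets both components of the forest $Q[L]$, so it spans at most $|Z|-2$ late edges of $Q$. It also meets both trees of $Q[K]$, whose other components are unicyclic. So it spans at most $|Z|-2$ early edges of $Q$.

Now partition $V(Q)$ into such a set $Z$ and sets $S_1,\dots,S_t$. By Lemma 4.2, the number of edges between different parts is at least
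$$(2r-4)-(2|Z|-4)-\sum_{j=1}^{t}(2|S_j|-2)=2t.$$
By Theorem 2.1, $Q/V(D)$ has two edge-disjoint spanning trees. ∎

## 5 Short Witness Cycles and the Excess

We now turn Lemma 4.3 into an algorithm. From Section 4, the following theorem needs only Lemmas 4.2 and 4.3.

**Theorem 5.1.** *There is a randomized algorithm that takes a multigraph $G$ without a $T$-witness and an integer $k\ge4$, and runs in $O(n^2m)+2^{O(k)}nm$ time. It either rejects or returns an $M$-witness with cycle length at most $k$. If such a witness exists, it rejects with probability at most $1/n$.*

We reject at once if $n<4$ or $m<2n-4$. Thus $n\le m$, and the running time is within the bound $2^{O(k)}m^3$ of [K+26].

To solve Gossiping, first compute $\nu(G)$ to test for a $T$-witness. If there is none, apply Theorem 5.1 with $k=\delta+4$. This is correct by Theorem 4.1, and it takes $O(n^3)+2^{O(\delta)}n^2$ time. Section 4.2 turns the returned witness into a schedule.

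### 5.1 Two Algebraic Tools

Let $\mathbb F$ be a field of prime order $q$ with $3n^2\le q\le6n^2$. Such a prime exists by Bertrand's postulate, and trial division finds one in $O(n^3)$ time. Let $J$ be the signed vertex–edge incidence matrix of $G$. Choose $\lambda_e\in\mathbb F$ independently and uniformly for all $e\in E$, and set
$$\Phi=\begin{pmatrix}J\\ J\operatorname{diag}(\lambda_e)\end{pmatrix}.$$
Each vertex indexes one row in each half. We write $\Phi[A]$ for the submatrix with column set $A$.

**Lemma 5.2.** *Consider a square submatrix of $\Phi$ with column set $A$ that omits the rows $R_1$ of the upper half and the rows $R_2$ of the lower half. If it is nonsingular, then $A$ splits into two spanning forests rooted at $R_1$ and $R_2$. If $A$ has such a splitting, then the submatrix is nonsingular with probability at least $1-n/q$.*

*Proof.* By Laplace expansion, its determinant is
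$$\sum_{\substack{A=A_1\,\dot\cup\,A_2\\ |A_i|=n-|R_i|}}\pm\det J[V\setminus R_1,A_1]\,\det J[V\setminus R_2,A_2]\prod_{e\in A_2}\lambda_e.$$
An incidence minor $\det J[V\setminus R_i,A_i]$ is nonzero exactly when $A_i$ is a spanning forest rooted at $R_i$. Different splittings give different monomials, each of degree at most $n$. By the Schwartz–Zippel lemma [Sch80], a nonzero polynomial of degree at most $n$ vanishes at a uniformly random point with probability at most $n/q$. ∎

In particular, $\operatorname{rank}\Phi[A]\le\nu(G[A])\le2n-4$ for every $A\subseteq E$ and every outcome. We also use the following fact for $S\subseteq E$:
$$\text{the projection }\ker\Phi\to\mathbb F^S\text{ is onto}\iff\operatorname{rank}\Phi[E\setminus S]=\operatorname{rank}\Phi.\tag{K}$$
Indeed, the kernel of this projection is $\ker\Phi[E\setminus S]$. Its image therefore has dimension $|S|-\operatorname{rank}\Phi+\operatorname{rank}\Phi[E\setminus S]$.

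Given vectors $a_e\in\mathbb F^k$ for $e\in E$, call a walk *independent* if the sequence of vectors on its edges is linearly independent.

**Lemma 5.3.** *In $2^{O(k)}nm$ time, one can find a shortest independent $s$–$t$ walk for every pair $s,t$ that has one. Each such walk is a path.*

*Proof.* Removing a closed subwalk preserves independence, which proves the second assertion.

The *value* of a walk $e_1,\dots,e_j$ is $a_{e_1}\wedge\dots\wedge a_{e_j}\in\bigwedge^j\mathbb F^k$, and the empty walk has value $1$. A walk is independent exactly when its value is nonzero.

Fix $s$. For each $j\le k$ and each vertex $t$, we store $s$–$t$ walks of length $j$ whose values form a basis for the span of the values of all such walks. There are at most $\binom kj$ of them. Appending an edge $e$ applies the linear map $\omega\mapsto\omega\wedge a_e$ to the value. Hence the one-edge extensions of the stored walks span the spaces for length $j+1$, and Gaussian elimination selects the next bases.

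This takes $2^{O(k)}m$ time for each $s$. For each $t$, return a walk from the first nonempty list. ∎

### 5.2 Completing the Algorithm

*Proof of Theorem 5.1.* Compute the blocks by Theorem 2.1 and fix one vertex in each. For a square $D$, let $\rho(D)$ consist of the fixed vertices of its four blocks. Then proceed as follows.

1. Draw $\Phi$, and reject unless its rank is $2n-4$.
2. Draw $k$ vectors independently and uniformly from $\ker\Phi$. Let $a_e\in\mathbb F^k$ list their coordinates at $e$, and apply Lemma 5.3.
3. Accept if some square $D$ passes both tests below, and reject otherwise.
   - *Path test:* each of its four pairs of ports is joined by a computed path, and these paths have total length at most $k-4$.
   - *Root test:* the $2n-8$ rows of $\Phi$ indexed by vertices outside $\rho(D)$ are linearly independent.

**Soundness.** Let $S$ be the edge set of an independent path. The projections of the $k$ sampled vectors span $\mathbb F^S$. By (K),
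$$\nu(G-S)\ge\operatorname{rank}\Phi[E\setminus S]=2n-4\ge\nu(G).$$
By Lemma 4.2, the path lies in one block and is spare.

If $D$ passes the root test, then Lemma 5.2 gives two edge-disjoint spanning forests rooted at $\rho(D)$. Their images in $Q/V(D)$ are connected spanning subgraphs, so $D$ is feasible.

By Lemma 4.3, an accepted square and its paths form the cycle $C$ of an $M$-witness, and $C$ has length at most $k$. We obtain the forests by applying Theorem 2.1 once to $(G-E(C))/\rho(D)$.

**Completeness.** Fix an $M$-witness $(C,F_1,F_2)$ with $|E(C)|\le k$. Let $D$ be its square, with edges $b_1,\dots,b_4$, and let $S$ be the set of internal edges of $C$. There are three possible failures.

First, both forests are rooted at $\rho(D)$ by Lemma 4.3. By Lemma 5.2, $D$ fails the root test with probability at most $n/q$.

Second, $F_1+b_1+b_2+b_3$ and $F_2+b_4$ are edge-disjoint forests that avoid $S$ and have $2n-4$ edges in total. Root them arbitrarily. By Lemma 5.2, the equalities
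$$\operatorname{rank}\Phi[E\setminus S]=\operatorname{rank}\Phi=2n-4$$
fail with probability at most $n/q$.

Third, fix any $\Phi$ satisfying these equalities. By (K), the vectors $a_e$ with $e\in S$ are independent uniform samples from $\mathbb F^k$. Since $|S|\le k$, each lies in the span of the preceding ones with probability at most $1/q$. So they are linearly dependent with probability at most $n/q$.

If none of these failures occurs, then the four paths of $C$ are independent. The computed paths are no longer than these, so $D$ is accepted. The error probability is at most $3n/q\le1/n$.

**Running Time.** The blocks, the final forests, and Gaussian elimination on $\Phi$ take $O(n^2m)$ time. Each kernel vector is sampled in $O(nm)$ time by choosing its free coordinates at random. Lemma 5.3 takes $2^{O(k)}nm$ time.

The quotient has fewer than $2n$ edges, and at most two between any pair of blocks. Enumerating pairs of opposite edges therefore lists all squares in $O(n^2)$ time. Each path test takes four table lookups.

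For the root tests, compute once a $4\times2n$ matrix $W$ whose rows form a basis of the left kernel of $\Phi$. A square $D$ fails exactly when some nonzero vector of this kernel vanishes on the eight coordinates indexed by $\rho(D)$. Equivalently, the corresponding $4\times8$ submatrix of $W$ has rank less than four. Each root test thus takes constant time. ∎

## 6 Conclusion

An optimal partition for packing two forests underlies both theorems. It forces every witness cycle to consist of a square and four spare paths. Two rumors locate such a cycle when a complete schedule is given, and one random matrix locates a short one when no schedule is given.

Klasing et al. ask whether the algorithm for the excess can be derandomized. Feasibility of a square can be tested deterministically by Theorem 2.1. By Lemma 4.3, a positive answer to the following question would therefore suffice.

> Given two vertices of a multigraph and an integer $k$, can one decide deterministically in $2^{O(k)}(n+m)^{O(1)}$ time whether they are joined by a path of length at most $k$ whose edges can be deleted while leaving two edge-disjoint spanning trees?

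## References

- [AJKS20] A. Agrawal, P. Jain, L. Kanesh, and S. Saurabh. Parameterized complexity of conflict-free matchings and paths. *Algorithmica* 82, 2020.
- [BS72] B. Baker and R. Shostak. Gossips and telephones. *Discrete Mathematics* 2:191–193, 1972.
- [Bum81] R. T. Bumby. A problem with telephones. *SIAM Journal on Algebraic and Discrete Methods* 2:13–18, 1981.
- [B+88] G. Burosch et al., 1988. Cited after [K+26, Theorem 4.1].
- [BL92] G. Burosch and J.-M. Laborde, 1992. Cited after [K+26, Theorem 4.1 and Appendix A].
- [CCS26] D. Carnevale, A. Casteigts, and D. Schindl. Structural lemmas on temporal connectivity. arXiv:2606.15606, 2026.
- [Edm65] J. Edmonds. Minimum partition of a matroid into independent subsets. *Journal of Research of the National Bureau of Standards* 69B:67–72, 1965.
- [FLPS16] F. V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *Journal of the ACM* 63(4), 2016.
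- [GCV91] F. Göbel, J. O. Cerdeira, and H. J. Veldman. Label-connected graphs and the gossip problem. *Discrete Mathematics* 87:29–40, 1991.
- [HMS72] A. Hajnal, E. C. Milner, and E. Szemerédi. A cure for the telephone disease. *Canadian Mathematical Bulletin* 15:447–450, 1972.
- [K+26] R. Klasing, G. B. Mertzios, H. Molter, N. Morawietz, and P. G. Spirakis. Recognizing label-connected graphs. arXiv:2611.05144, 2026.
- [KS80] D. J. Kleitman and J. B. Shearer. Further gossip problems. *Discrete Mathematics* 30:151–156, 1980.
- [KNO22] Y. Kobayashi, S. Nagano, and Y. Otachi. Finding shortest non-separating and non-disconnecting paths. arXiv:2202.09718, 2022.
- [Kru96] D. W. Krumme. Reordered gossip schemes. *Discrete Mathematics* 156:113–140, 1996.
- [Lov77] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, pages 45–86, 1977.
- [Mar09] D. Marx. A parameterized view on matroid optimization problems. *Theoretical Computer Science* 410:4471–4479, 2009.
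- [Mor26] N. Morawietz. Characterizing label-connected directed graphs. arXiv:2612.31750, 2026.
- [NSV94] H. Narayanan, H. Saran, and V. V. Vazirani. Randomized parallel algorithms for matroid union and intersection, with applications to arborescences and edge-disjoint spanning trees. *SIAM Journal on Computing* 23:387–397, 1994.
- [NW61] C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. *Journal of the London Mathematical Society* 36:445–450, 1961.
- [Sch03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
- [Sch80] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *Journal of the ACM* 27:701–717, 1980.
- [Tut61] W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. *Journal of the London Mathematical Society* 36:221–230, 1961.
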